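\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Fixed points of negatively oriented branched coverings]{Fixed points of negatively oriented branched coverings in plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn proved that a positively oriented map of the plane has a fixed point in every invariant non-separating continuum, and asked about negatively oriented branched coverings. We obtain the same conclusion for branched coverings of any negative degree, provided that each critical orbit either has a Lyapunov stable limit set or lands on a cycle without critical points. This includes all postcritically finite $C^1$ branched coverings. We also obtain it for all antiholomorphic maps. With no assumption on the critical orbits, we show that a minimal counterexample must cover itself at least twice. The unrestricted problem is not settled here.
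\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and the main problem}
For a continuum $Z$ in the plane $\C$, let $T(Z)$ be the complement of the unbounded component of $\C\sm Z$. A \emph{branched covering} is a perfect, light, open map of $\C$ onto itself. It has finitely many \emph{critical points}, where it is not locally one-to-one; their images are the \emph{critical values}. A cycle containing a critical point is a \emph{critical cycle}. A branched covering is positively or negatively oriented according to the sign of its degree. We study the following case of the Plane Fixed Point Problem.

\begin{prob}\label{prob}
Let $f$ be a branched covering and $Z$ a continuum with $f(Z)\subset T(Z)$. Is there a fixed point of $f$ in $T(Z)$?
\end{prob}

\subsection{Historical remarks}
The answer is affirmative in degree $1$ by Cartwright and Littlewood \cite{CL} and in degree $-1$ by Bell \cite{B78}. For holomorphic maps it was announced by Bell; see Akis \cite{A}. The main fixed point theorem of the memoir of Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite[Theorem 7.1.3]{BFMOT} covers all positively oriented maps, and so all positive degrees. Further results in degree $2$ are due to Garc\'{\i}a \cite{G}.

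The case of degree $-2$ is posed in \cite[Problem 1.0.4]{BFMOT}. The closest earlier work is that of Blokh and Oversteegen \cite{BO}, who showed that a minimal counterexample of degree $-2$ is fully invariant. We know of no earlier counterpart of their theorem in degrees below $-2$, and of no earlier solution for postcritically finite or antiholomorphic maps. The Plane Fixed Point Problem itself is listed as open in \cite{DSZ}.

\subsection{Main results}
A compact invariant set $A$ is \emph{stable} if every neighborhood of $A$ contains a neighborhood $N$ of $A$ with $f(N)\subset N$. Attracting cycles are examples.

\begin{defn}
A point $v$ with bounded orbit is \emph{tame} if its limit set $\omega(v)$ is stable, or if its orbit lands on a cycle which is not critical.
\end{defn}

\begin{thm}\label{main}
Let $f$ be a branched covering of any degree and $Z$ a continuum with $f(Z)\subset T(Z)$. If every critical value of $f$ in $T(Z)$ is tame, then $f$ has a fixed point in $T(Z)$.
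\end{thm}

No smoothness or expansion is assumed, and Thurston obstructions are allowed.

\begin{cor}\label{smooth}
A $C^1$ branched covering whose critical orbits are finite has a fixed point in every invariant non-separating continuum.
\end{cor}

In the next two cases the critical orbits are arbitrary.

\begin{thm}\label{other}
Let $Z$ be a continuum and $f$ a map with $f(Z)\subset T(Z)$. Then $f$ has a fixed point in $T(Z)$ if either
\begin{enumerate}
\item $f$ is defined and antiholomorphic in a neighborhood of $T(Z)$, or
\item $f$ is a branched covering, and each of its critical values in $T(Z)$ is accessible from $\C\sm T(Z)$.
\end{enumerate}
\end{thm}

\subsection{Major tools}
By Zorn's Lemma, a counterexample $Z$ to Problem~\ref{prob} contains a continuum $X$ of the following kind.

\medskip
\noindent\textbf{Standing Hypothesis.} \emph{The map $f$ is a branched covering, $X$ is a continuum minimal with respect to $f(X)\subset T(X)$, and $f$ has no fixed point in $T(X)$.}

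\begin{thm}\label{two}
Under the Standing Hypothesis, every point of $X$ has either a critical preimage in $X$ or at least two preimages in $X$.
\end{thm}

In degree $-1$ this gives Bell's theorem, and in degree $-2$ it gives the full invariance proved in \cite{BO}.

In Section~\ref{s:ray} we find a path $R$ in Bell's outchannel which satisfies $f(R(t+1))=R(t)$ and accumulates on all of $X$. In Section~\ref{s:caps} we use $R$ to prove Theorem~\ref{two}. The idea of using an invariant ray to produce arcs converging to a proper invariant subcontinuum is taken from \cite{BO}. Unlike the argument there, ours does not modify $f$ or use composants.

In Section~\ref{s:pcf} we show that a postcritically finite map is one-to-one on the limit set of such a path. This conflicts with Theorem~\ref{two}, and the conflict yields Theorem~\ref{main}. Here we lift homotopies as in the theorem of Rees and Shishikura \cite{S}. Obstructions are removed by the familiar device of collapsing Levy disks; compare \cite{BLMW}.

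\subsection{Concluding remarks}
We do not solve Problem~\ref{prob} in full, even in degree $-2$. In that degree our results show that the critical value of a counterexample lies in $T(Z)$, is not accessible from $\C\sm T(Z)$, has a limit set which is not stable, and is either periodic or has an infinite orbit. We also do not treat negatively oriented maps which are not light.

\part{Basic theory}

\section{Preliminaries}

A \emph{half-line} is a closed subset of $\C$ homeomorphic to $[0,\infty)$. Under a branched covering $f$, a half-line lifts to a half-line from any preimage of its endpoint. Hence $f(T(K))\subset T(f(K))$ for every continuum $K$.

Assume the Standing Hypothesis and set $U=\C\sm T(X)$. Then $f(T(X))\subset T(X)$, so $f^{-1}(U)\subset U$. A \emph{crosscut} is an open arc $Q\subset U$ with two endpoints in $X$. Its \emph{shadow} $\Sh(Q)$ is the bounded component of $U\sm Q$. Two disjoint crosscuts have disjoint shadows unless one of them lies, with its shadow, in the shadow of the other. Shadows of sufficiently small crosscuts lie in any prescribed neighborhood of $X$ \cite[Proposition 4.4.3]{BFMOT}.

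The following is Bell's dense channel theorem \cite{B67}, in the form given by Theorem 6.1.4 and Lemma 4.4.8 of \cite{BFMOT}.

\begin{thm}\label{bell}
Under the Standing Hypothesis, $X=f(X)=\partial T(X)$ is indecomposable. There is a prime end $\E$ of $U$ such that every point of $X$ is the limit of a chain of crosscuts $\{G_j\}$ which defines $\E$ and satisfies $\var(f,G_j)\ne0$ for all $j$.
\end{thm}

We need only one property of the variation: \emph{if $\var(f,G)\ne0$, then $f(G)$ meets every half-line in $U$ which starts on $G$.} Indeed, otherwise a thin junction along the part of the half-line after its last point on $G$ would miss $f(\ol G)$, and there would be no crossings to count.

A \emph{topological polynomial} is a branched covering of degree at least $2$. Its \emph{postcritical set} $P$ is the union of the orbits of its critical values. Two postcritically finite topological polynomials $F$, $p$ are \emph{equivalent} if $h_0F=ph_1$ for some orientation preserving homeomorphisms $h_0,h_1$ which are isotopic relative to the postcritical set of $F$. We use the criterion of Thurston and Levy; see \cite[Section 5]{BFH} or \cite[Theorem 10.3.8]{H}.

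\begin{thm}\label{levy}
Let $F$ be a topological polynomial with finite postcritical set $P$. If $F$ is not equivalent to a polynomial, then there are pairwise disjoint closed disks $D_i$, $i\in\mathbb Z/q$, with the following properties. Each $D_i$ contains at least two points of $P$, none of them on its boundary. Some component of $F^{-1}(D_{i+1})$ is isotopic to $D_i$ relative to $P$ and maps homeomorphically onto $D_{i+1}$.
\end{thm}

A postcritically finite polynomial expands its orbifold metric, uniformly on compact sets which miss the critical cycles \cite[\S19]{M}. This has the following standard consequence.

\begin{lem}\label{shrink}
Let $p$ be a postcritically finite polynomial of degree at least $2$, and let $\Gamma$ be a compact family of paths $[0,1]\to\C$ missing its critical cycles. There are $C>0$ and $\lambda<1$ such that every lift under $p^n$ of a path in $\Gamma$ has diameter at most $C\lambda^n$.
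\end{lem}

\section{An invariant ray in the outchannel}\label{s:ray}

In this section and the next we assume the Standing Hypothesis. Call $x\in X$ \emph{regular} if it has a neighborhood $N$ such that $f|_N$ is one-to-one and $N\cap f^{-1}(X)\subset X$.

Regular points exist. To see this, cover the non-critical points by countably many closed disks $D$, each with a neighborhood on which $f$ is one-to-one. The sets $f(X\cap D)$ cover all but finitely many points of $X$. By Baire's theorem one of them has an interior point $y$ relative to $X$. The preimage of $y$ in that disk is regular.

\begin{lem}\label{branch}
Let $x$ be regular. There is a chain $G_j\to x$ defining $\E$ such that the sets $Q_j=f(G_j)$ are crosscuts and $Q_j\subset\Sh(Q_1)$ for $j>1$. Moreover, there is a continuous branch $g$ of $f^{-1}$ on $Q_1\cup\Sh(Q_1)$ such that, for all $j$,
\[
g(Q_j)=G_j\subset\Sh(Q_j),\qquad g(\Sh(Q_j))\subset\Sh(G_j)\subset\Sh(Q_j).
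\]
\end{lem}

\begin{proof}
Take $N$ as above, with $N\cap f(N)=\emptyset$, and a chain $G_j\to x$ from Theorem~\ref{bell} with all $\ol{G_j}\subset N$. The open arcs $Q_j$ are pairwise disjoint, miss $X$, and have their endpoints in $X$. Each half-line in $U$ starting on $G_j$ meets $Q_j$. Hence $Q_j$ is a crosscut and $G_j\subset\Sh(Q_j)$.

After discarding finitely many terms, the simply connected set $Q_j\cup\Sh(Q_j)$ contains no critical value. Let $g_j$ be the branch of $f^{-1}$ on it with $g_j(Q_j)=G_j$. Then $g_j(\Sh(Q_j))$ is a connected subset of $U\sm G_j$. A half-line in $U$ which leaves $Q_j$ on its outer side and never returns to it lifts to a half-line in $U$ which leaves $G_j$ and never returns to it. Thus $f$ takes the outer side of $G_j$ to the outer side of $Q_j$. It follows that $g_j(\Sh(Q_j))\subset\Sh(G_j)$.

Both $\Sh(Q_1)$ and $\Sh(Q_j)$ contain $\Sh(G_j)$, and for large $j$ the second is too close to $X$ to contain $Q_1$. So, after discarding finitely many more terms, $Q_j\subset\Sh(Q_1)$ for $j>1$. Take a half-line in $U$ which starts on $Q_j$ and meets $Q_1$ exactly once. Its lift starting on $G_j$ lies in $U$, so it meets $G_1$, necessarily over the point of $Q_1$. By uniqueness of lifts, $g_j$ is a restriction of $g=g_1$.
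\end{proof}

\begin{lem}\label{ray}
For every sufficiently large $j$ there is a one-to-one path $R:[0,\infty)\to Q_j\cup\Sh(Q_j)$ such that:
\begin{enumerate}
\item $R(0)\in Q_j$, and $R(t+1)=g(R(t))$ for all $t\ge0$;
\item $R(0,1)\subset\Sh(Q_j)\sm(G_j\cup\Sh(G_j))$ and $R(1,\infty)\subset\Sh(G_j)$;
\item every point of $X$ is a limit point of $R(t)$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be the external ray of $\E$, parameterized from infinity towards $X$. There are nested crosscuts $C_i$ shrinking to $\E$, each crossing $\rho$ at a single point $\rho(t_i)$, such that the diameters of the connected sets
\[
L_i=C_i\cup\rho[t_i,t_{i+1}]\cup C_{i+1}
\]
tend to zero. Indeed, let $\zeta$ correspond to $\E$ under the Riemann map. The length-area estimate gives circular arcs about $\zeta$, of radii between $2^{-i-1}$ and $2^{-i}$, whose images have lengths tending to zero. The intervening pieces of $\rho$ have bounded hyperbolic length and approach $X$, so their diameters also tend to zero (see \cite[Chapters 1 and 2]{P}).

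As $f$ has no fixed point near $X$, there are $j_0$ and $\delta>0$ such that $|g(z)-z|>\delta$ on $\Sh(Q_{j_0})$. Choose $i_0$ so that for $i\ge i_0$ the set $L_i$ lies in $\Sh(Q_{j_0})$ and has diameter less than $\delta/2$. Then $g(L_i)$ is a connected subset of $U\sm L_i$.

\smallskip
\noindent\textbf{Claim.} \emph{$g(L_i)\subset\Sh(C_{i+1})$ for all $i\ge i_0$.}

\smallskip
For large $j$ we have $Q_j\subset\Sh(Q_{j_0})$, as in Lemma~\ref{branch}. Let $\rho(t)$ be the first point of $\rho$ on $Q_j$, and let $t\in[t_i,t_{i+1}]$. Note that $i\to\infty$ as $j\to\infty$. The set $L_i\cup Q_j$ is connected and has diameter less than $\delta$, so its $g$-image misses $C_i$. This image contains $G_j$, which $\rho$ meets after time $t$. Hence it lies in $\Sh(C_i)$. Thus $g(L_i)\subset\Sh(C_i)$ for infinitely many $i$.

Now suppose that $i\ge i_0$ and $g(L_{i+1})\subset\Sh(C_{i+1})$. Since $g(L_i)$ meets $g(L_{i+1})$ and misses $C_{i+1}$, we get $g(L_i)\subset\Sh(C_{i+1})\subset\Sh(C_i)$. The Claim follows by downward induction.

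\smallskip
For large $j$, choose $R(0)\in Q_j\cap L_i$ with $i\ge i_0$. Join it to $g(R(0))\in G_j$ by an arc $R[0,1]$ through the domain between $Q_j$ and $G_j$, and extend $R$ by (1). Then (2) holds. The path is one-to-one because
\[
R(k,k+1]\subset g^k(\Sh(Q_j))\sm g^{k+1}(\Sh(Q_j)).
\]
If $R$ meets $L_i$, then by the Claim it enters $\Sh(C_{i+1})$, so it meets $C_{i+1}\subset L_{i+1}$. Thus $R$ meets all but finitely many $C_i$. It therefore meets all but finitely many crosscuts of any chain defining $\E$, and (3) follows from Theorem~\ref{bell}.
\end{proof}

\section{Caps and double points}\label{s:caps}

We now prove Theorem~\ref{two}. We cut $X$ by a short arc across the outchannel, and show that one of the resulting pieces is invariant.

\begin{proof}[Proof of Theorem~\ref{two}]
Suppose, by way of contradiction, that a non-critical point $x$ is the only preimage in $X$ of $y\in X$. Choose a small closed disk $B$ about $y$ such that the component $B'$ of $f^{-1}(B)$ containing $x$ maps homeomorphically onto $B$ and misses $B$, while the other components miss $X$. Since $f(X)=X$, the point $x$ is regular.

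Apply Lemma~\ref{branch}. For large $j$ the set $Q_j\cup\Sh(Q_j)$ misses $f^{-1}(B)\sm B'$, so on its intersection with $B$ we have $g=(f|_{B'})^{-1}$. Fix a large index $m$ with $\ol{Q_m}\subset\operatorname{int}B$. Write $Q=Q_m$ and $G=G_m$, and let $R$ be the corresponding path from Lemma~\ref{ray}. It meets $\ol Q$ only at $R(0)$. It meets $\ol G$ only at $R(1)$, where it crosses $G$.

\smallskip
\noindent\emph{The cut.} Since $R$ accumulates at both endpoints of $Q$, we can prolong $\ol Q$ at each end by a short arc in $B$ ending on $R$. Take these arcs so short that they are disjoint, and that they and their lifts to $B'$ miss $R[0,1]$. Choose $T$ so that $R[0,T]$ meets both, and stop each at its first point on $R[0,T]$. We obtain an open arc $J\supset\ol Q$ with endpoints $R(t_1),R(t_2)$, where $1<t_1<t_2$, such that
\[
J\cap R[0,t_2]=\{R(0)\}.
\]
Let $J_i$ be the component of $J\sm\{R(0)\}$ ending at $R(t_i)$.

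The simple closed curve $S=J\cup R[t_1,t_2]$ has two complementary domains in the sphere. Let $\Omega$ be the one containing $R(0,t_1)$ and $E$ the other. The arc $R(0,t_1)$ divides $\Omega$ into domains $\Omega_1,\Omega_2$ with $\partial\Omega_i=J_i\cup R[0,t_i]$.

Let $J'\supset\ol G$ be the lift of $J$ to $B'$. It misses $J$. By the construction and the relation $f(R(t+1))=R(t)$,
\begin{equation}\label{once}
J'\cap R[0,t_2+1]=\{R(1)\}.
\end{equation}
Hence $J'\subset\Omega$. As $J'$ crosses $R$ at $R(1)$, one half of it lies in $\Omega_1$ and the other in $\Omega_2$. In particular, $X$ meets both $\Omega_1$ and $\Omega_2$, at the endpoints of $G$. Also,
\begin{equation}\label{pre}
X\cap f^{-1}(S)\subset J'\subset\Omega.
\end{equation}

\smallskip
\noindent\emph{Caps.} Let $j$ be so large that $W=\Sh(Q_j)$ misses $R[0,t_2+1]$. Recall that $g(W)\subset W$. A \emph{cap} is an arc in $W$ with one endpoint on $J_1$, the other on $J_2$, and all remaining points in $E$. A cap separates $R(0)$ from $R[t_1,t_2]$ in the closed disk $\ol E$. For disjoint caps write $A<A'$ if $A'$ separates $A$ from $R(0)$ in $\ol E$. Any two disjoint caps are comparable.

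Let $L\subset W$ be an arc joining $\Omega_1$ to $\Omega_2$. It meets $S$ in the two disjoint non-empty compact sets $L\cap J_1$ and $L\cap J_2$. A minimal subarc joining these sets cannot run through $\Omega_1$ or $\Omega_2$, so it is a cap. There are finitely many caps in $L$, and their interiors are disjoint. Let $L^*$ be the one nearest to $R(0)$ in the sense of separation.

Caps exist because $W$ is a domain whose closure contains $X$. If $A$ is a cap, then $g(A)\subset W$ meets $J'$ exactly in its endpoints, one in each half of $J'$. So $g(A)^*$ is defined.

\smallskip
\noindent\textbf{Claim.} \emph{If $A<A'$, then $g(A)^*<g(A')^*$.}

\smallskip
Let $S'$ be the simple closed curve formed by $g(A')$ and the subarc of $J'$ between its endpoints. By \eqref{once}, the arc $R[0,t_1+1]$ meets $S'$ only at $R(1)$, where it crosses $S'$. So $S'$ separates $R(0)$ from the endpoint $R(t_1+1)$ of $J'$. Since $A<A'$, the arc $g(A)$ misses $S'$ and is joined to $R(t_1+1)$ by a subarc of $\ol{J'}$ missing $S'$. Thus $S'$ separates $R(0)$ from $g(A)$.

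As $J'$ misses $\ol E$, the set $g(A')\cap\ol E$ separates $R(0)$ from $g(A)^*$ in $\ol E$. By unicoherence, so does one of its components. This component is an arc which misses $g(A)^*$ and meets both subarcs of $J$ joining $R(0)$ to the endpoints of $g(A)^*$. It therefore contains a cap greater than $g(A)^*$. This proves the Claim.

\smallskip
\noindent\emph{An invariant subcontinuum.} Start with any cap $A_0$ and set $A_{k+1}=g(A_k)^*$. Then $f(A_{k+1})\subset A_k$. If no two consecutive caps meet, the Claim shows that the sequence is monotone, so its endpoints on $J_1$ converge. In any case, $A_k$ and $A_{k+1}$ are at distance less than $1/j$ for some $k$. Let $K_j$ be their union. Then $K_j\subset\ol E\cap\Sh(Q_j)$ and $f(K_j)\cap K_j\ne\emptyset$.

As $j\to\infty$, a subsequence of the sets $K_j$ converges to a continuum $K\subset X\cap\ol E$ with $f(K)\cap K\ne\emptyset$. Let $Y$ be the component of $X\cap\ol E$ containing $K$. By \eqref{pre}, $f(Y)$ is a connected subset of $X\sm S$. It meets $K$, so it lies in $E$ and hence in $Y$. But $Y\ne X$, because $X$ meets $\Omega$. This contradicts the minimality of $X$.
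\end{proof}

\section{Invariant rays of postcritically finite maps}\label{s:pcf}

In this section $F$ is a topological polynomial with finite postcritical set $P$. The Standing Hypothesis is not used.

\begin{thm}\label{inj}
Let $R:[0,\infty)\to\C$ be a bounded path with $F(R(t+1))=R(t)$ whose closure misses the critical cycles of $F$. Then $F$ is one-to-one on the set $K$ of limit points of $R(t)$ as $t\to\infty$.
\end{thm}

The idea is to compare $F$ with a polynomial, for which such a path converges to a non-critical fixed point.

\begin{lem}\label{model}
There are a polynomial $p$ with finite postcritical set $P'$, a finite union $\Delta$ of disjoint closed disks and points, an isotopy $\theta_t$ of $\C$ fixing $P$, and a homotopy $\vp_t:\C\to\C$, where $t\ge0$, such that:
\begin{enumerate}
\item $p\,\vp_{t+1}=\vp_tF$;
\item $\vp_t^{-1}(P')=\theta_t(\Delta)$;
\item $\vp_{t+1}$ is one-to-one on $F^{-1}(w)$ whenever $w\notin\theta_t(\Delta)$;
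\item if $t\le1$ and $\vp_t(z)$ lies on a critical cycle of $p$, then $z$ lies on a critical cycle of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider pairs $(F',\Delta)$ of the following kind. The map $F'$ is $F\theta$, where $\theta$ is a homeomorphism isotopic to the identity relative to $P$. The set $\Delta\supset P$ is a finite union of disjoint closed disks and points, each meeting $P$, and the boundaries of the disks miss $P$. Each component of $\Delta$ is a component of $(F')^{-1}(\Delta)$. Finally, $F'$ is one-to-one on each periodic disk of $\Delta$. The pair $(F,P)$ is an example. Choose a pair for which $\Delta$ has the fewest components.

Let $\pi_0:\C\to\C$ be an orientation preserving quotient map which collapses each component of $\Delta$ to a point. By shrinking the remaining components of $(F')^{-1}(\Delta)$ we obtain a homotopy $\pi_t$, $0\le t\le1$, with $\pi_t^{-1}(\pi_0(P))=\Delta$, such that $\pi_1$ collapses exactly the components of $(F')^{-1}(\Delta)$. The equation
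\[
\pi_0F'=F_0\pi_1
\]
defines a topological polynomial $F_0$ with postcritical set $\pi_0(P)$.

\smallskip
\noindent\textbf{Claim.} \emph{$F_0$ is equivalent to a polynomial.}

\smallskip
Otherwise take the disks $D_i$ of Theorem~\ref{levy} for $F_0$. Each disk $\hat D_i=\pi_0^{-1}(D_i)$ contains at least two components of $\Delta$. Some component of $(F')^{-1}(\hat D_{i+1})$ is isotopic to $\hat D_i$ relative to $\Delta$ and maps homeomorphically. After precomposing $F'$ with a homeomorphism isotopic to the identity relative to $\Delta$, we may assume that $F'$ maps each $\hat D_i$ homeomorphically onto $\hat D_{i+1}$.

The components of $\Sigma_n=(F')^{-n}(\bigcup\hat D_i)$ are disks whose boundaries miss $P$, and each is a component of $\Sigma_{n+1}$. For large $n$, the set $\Sigma_n$ contains every component of $\Delta$ which eventually maps into $\bigcup\hat D_i$, and it misses the others. Replace the former by the components of $\Sigma_n$ containing them. The only new periodic disks are the $\hat D_i$. We obtain a pair with fewer components, a contradiction. This proves the Claim.

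\smallskip
Thus $h_0F_0=ph_1$ for a polynomial $p$ and an isotopy $h_t$ relative to $\pi_0(P)$. Let $\theta_t$ be an isotopy relative to $P$ from the identity to $\theta$, and put
\[
\vp_t=h_t\pi_t\theta_t^{-1},\qquad 0\le t\le1.
\]
Then (2) holds for $t\le1$, while (1) and (3) hold for $t=0$. A critical cycle of $p$ corresponds to a cycle of components of $\Delta$ containing a critical point of $F'$. These components cannot be disks, so they are points of $P$ forming a critical cycle of $F$. This gives (4).

Suppose now that $\vp_t$ and $\theta_t$ have been constructed for $t\le n$, and let $t\in[n-1,n]$. The isotopy $\theta_t\theta_{n-1}^{-1}$ fixes the critical values of $F$. So it lifts to an isotopy $\eta_t$ with
\[
F\eta_t=\theta_t\theta_{n-1}^{-1}F,\qquad\eta_{n-1}=\mathrm{id},
\]
and $\eta_t$ fixes $F^{-1}(P)\supset P$. Put $\Sigma=F^{-1}(\theta_{n-1}(\Delta))$. The homotopy $\vp_tF\eta_t$ starts at $p\vp_n$. By (2), it is stationary on $\Sigma$ with values in $P'$, and it maps $\C\sm\Sigma$ into $\C\sm P'$.

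On $\C\sm\Sigma$, lift this homotopy through $p$ to a homotopy $\chi_t$ starting at $\vp_n$. On $\Sigma$, set $\chi_t=\vp_n$. The result is continuous, since points near $\Sigma$ have small tracks and small paths have small lifts. Define
\[
\vp_{t+1}=\chi_t\eta_t^{-1},\qquad\theta_{t+1}=\eta_t\theta_n.
\]
Then (1) is clear. Since $p(P')\subset P'$, we have $\chi_t^{-1}(P')\subset\Sigma$; hence $\chi_t^{-1}(P')=\vp_n^{-1}(P')$, which gives (2). Property (3) persists because lifts of a path in $\C\sm P'$ with distinct initial points have distinct terminal points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}]
Consider the path $\vp_0R|_{[0,1]}$ and the paths $t\mapsto\vp_t(z)$, $0\le t\le1$, for $z$ in the closure of $R$. They form a compact family, and by (4) they miss the critical cycles of $p$. Lemma~\ref{shrink} and (1) give
\[
\operatorname{diam}\vp_n(R[n,n+1])\le C\lambda^n,\qquad
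|\vp_{n+1}(R(s))-\vp_n(R(s))|\le C\lambda^n\quad(s\ge n).
\]
The points $\alpha_n=\vp_n(R(n))$ therefore satisfy $|\alpha_{n+1}-\alpha_n|\le2C\lambda^n$. Since $p(\alpha_{n+1})=\alpha_n$, they converge to a fixed point $\alpha$ of $p$. Summing the estimates, we get
\[
|\vp_n(R(s))-\alpha|\le\frac{3C\lambda^n}{1-\lambda}\qquad(s\ge n).
\]
By continuity the same bound holds for all points of $\vp_n(K)$.

If $\alpha$ were critical, then $\alpha_0=p^n(\alpha_n)$ would lie in each of its small forward invariant neighborhoods. Hence $\vp_0(R(0))=\alpha$, contrary to (4). So $p$ is one-to-one on an open neighborhood $O$ of $\alpha$. Fix $n$ with $\vp_{n+1}(K)\subset O$. By (1) and (3), no point outside $\theta_n(\Delta)$ has two $F$-preimages in $\vp_{n+1}^{-1}(O)$.

Suppose that distinct points $x,x'\in K$ have the same image. This image must then lie in a component $D$ of $\theta_n(\Delta)$. The map $\vp_{n+1}$ sends $F^{-1}(D)$ into a finite set. So the one or two components of $F^{-1}(D)$ which contain $x$ and $x'$ lie in the open set $\vp_{n+1}^{-1}(O)$. Their total degree over $D$ is at least two. Hence points outside $\theta_n(\Delta)$ close to $D$ have two preimages in $\vp_{n+1}^{-1}(O)$, a contradiction.
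\end{proof}

\part{Applications}

\section{Fixed points in invariant continua}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $T(Z)$ contains no fixed point, and let $X\subset Z$ satisfy the Standing Hypothesis. By Theorem~\ref{two}, $f|_X$ is not one-to-one; in particular $|\deg f|\ge2$. We will change $f$ away from $X$ so that Theorem~\ref{inj} applies.

Call the bounded components of $\C\sm X$ \emph{lakes}. Their union is the interior of $T(X)$. Since $f$ is open and both $X$ and $T(X)$ are invariant, $f$ maps each lake onto a lake.

Let $v\in T(X)$ be a critical value with $\omega(v)$ stable, and take a path $R$ from Lemma~\ref{ray}. The set $\omega(v)\subset T(X)$ has a forward invariant neighborhood missing $R[0,1]$. Every point of $R$ eventually maps into $R[0,1]$, so this neighborhood misses $R$. As $R$ accumulates on all of $X$, we get $\omega(v)\cap X=\emptyset$. Therefore $v\notin X$, and the orbit of $v$ visits some lake twice.

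By tameness we conclude that:
\begin{enumerate}
\item[(a)] each critical value in $X$ lands on a cycle which is not critical;
\item[(b)] each critical value in a lake eventually maps into a periodic lake.
\end{enumerate}

Let $M$ be the finite set consisting of the critical values in $U$ and, for each critical value in a lake, the first point of its orbit in a periodic lake. Enlarge $M$ so that lakes in the same cycle contain equally many of its points. Choose a permutation $\sigma$ of $M$ which fixes $M\cap U$ pointwise and takes $M\cap\Lambda$ onto $M\cap f(\Lambda)$ for each periodic lake $\Lambda$.

For each $s\in M$ there is a point $s'$ in the same component of $\C\sm X$ with $f(s')=\sigma(s)$. These points are distinct. So there is a homeomorphism $h$ with $h(s)=s'$ for all $s\in M$, compactly supported in the union of the components of $\C\sm X$ which meet $M$.

The branched covering $f_1=fh$ has the same critical values as $f$ and permutes $M$. It agrees with $f$ near $X$ and on the non-periodic lakes. By (a) and (b), its critical orbits are finite and its critical cycles miss $X$.

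Now choose $R$ as in Lemma~\ref{ray}, with $j$ so large that the closure of $R$ misses these cycles and the support of $h$. Apply Theorem~\ref{inj} to the topological polynomial $F=f_1^2$ and the path $t\mapsto R(2t)$. It shows that $F$ is one-to-one on $X$. Hence so is $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
At a critical point the derivative of $f$ does not have rank $2$. If it had rank $1$, then in suitable local coordinates $f(x,y)=(x,u(x,y))$. Since $f$ is open, each $u(x,\cdot)$ would be open, hence strictly monotone, and $f$ would be locally one-to-one. So the derivative vanishes. Every critical cycle is therefore attracting, every critical value is tame, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
Suppose that $T(Z)$ contains no fixed point.

(1) Clearly $f$ is not constant near $T(Z)$. By \cite[Theorem 3.1]{R}, a function holomorphic near the closure of a Jordan domain has the form $q\psi$ on that domain, with $q$ a polynomial and $\psi$ univalent. Apply this to the complex conjugate of $f$ on a Jordan domain containing $T(Z)$. Extend $\psi$ from a smaller closed disk neighborhood of $T(Z)$ to a homeomorphism of the plane. This gives a branched covering which agrees with $f$ near $T(Z)$. So we may assume the Standing Hypothesis, with $f$ antiholomorphic near $T(X)$.

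For large $j$, the branch $g$ is an antiholomorphic self-map of the bounded simply connected domain $W=\Sh(Q_j)$. By the Schwarz Lemma, the hyperbolic distance in $W$ between $R(t)$ and $R(t+1)$ is bounded for $t\ge1$. Choose $s_n\to\infty$ such that $R(s_n)$ converges to a point $x\in X\subset\partial W$. Then also $R(s_n+1)\to x$. Hence $f(x)=x$, a contradiction.

(2) Let $X\subset Z$ satisfy the Standing Hypothesis. Every critical value lies in $U$ or is accessible from $U$. Join the critical values to infinity by disjoint half-lines which lie in $U$, except possibly for their endpoints. Let $H$ be their union.

For large $j$ the set $H$ misses $\Sh(G_j)$. Otherwise one of the half-lines would meet every crosscut of every chain defining $\E$. Being closed, it would contain $X$, which is impossible.

For such $j$, take $R$ from Lemma~\ref{ray}. Then $R(2,\infty)$ lies in a single component $V$ of $f^{-1}(\C\sm H)$, and so $X\subset\ol V$. Since $\C\sm H$ is simply connected and contains no critical value, $f$ is one-to-one on $V$. Also $f(\partial V)\subset H$. Thus a point of $X\sm H$ has only one preimage in $X$, and this preimage is not critical. This contradicts Theorem~\ref{two}.
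\end{proof}

\begin{thebibliography}{BFMOT13}

\bibitem[Aki99]{A} V. Akis, \emph{On the plane fixed point problem}, Topology Proc. \textbf{24} (1999), 15--31.

\bibitem[BLMW19]{BLMW} J. Belk, J. Lanier, D. Margalit and R. R. Winarski, \emph{Recognizing topological polynomials by lifting trees}, arXiv:1906.07680.

\bibitem[Bel67]{B67} H. Bell, \emph{On fixed point properties of plane continua}, Trans. Amer. Math. Soc. \textbf{128} (1967), 539--548.

\bibitem[Bel78]{B78} H. Bell, \emph{A fixed point theorem for plane homeomorphisms}, Fund. Math. \textbf{100} (1978), 119--128.

\bibitem[BFH92]{BFH} B. Bielefeld, Y. Fisher and J. Hubbard, \emph{The classification of critically preperiodic polynomials as dynamical systems}, J. Amer. Math. Soc. \textbf{5} (1992), 721--762.

\bibitem[BFMOT13]{BFMOT} A. M. Blokh, R. J. Fokkink, J. C. Mayer, L. G. Oversteegen and E. D. Tymchatyn, \emph{Fixed point theorems for plane continua with applications}, Mem. Amer. Math. Soc. \textbf{224} (2013), no. 1053; arXiv:1004.0214.

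\bibitem[BO09]{BO} A. Blokh and L. Oversteegen, \emph{A fixed point theorem for branched covering maps of the plane}, Fund. Math. \textbf{206} (2009), 77--111; arXiv:0904.2944.

\bibitem[CL51]{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. \textbf{54} (1951), 1--37.

\bibitem[DSZ26]{DSZ} S. Domoradzki, M. Stawiska and M. Zarichnyi, \emph{90+ years of the Scottish Book}, arXiv:2603.27867.

\bibitem[Gar19]{G} A. Garc\'{\i}a, \emph{Fixed points for branched covering maps of the plane}, arXiv:1906.03770.

\bibitem[Hub16]{H} J. H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol. 2, Matrix Editions, 2016.

\bibitem[Mil06]{M} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Pom92]{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

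\bibitem[Ric15]{R} T. Richards, \emph{Conformal equivalence of analytic functions on compact sets}, arXiv:1505.02671.

\bibitem[Shi00]{S} M. Shishikura, \emph{On a theorem of M. Rees for matings of polynomials}, in: The Mandelbrot set, theme and variations, Cambridge University Press, 2000, 289--305.

\end{thebibliography}

\end{document}
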